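\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Reconstructing noisy nonlinear networks at any sampling interval by using commutation with the transition operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Network reconstruction from slowly sampled time series meets two obstacles. Formulas based on differences, or on the logarithm of a truncated correlation matrix, keep a bias that no amount of data removes. Moreover, different networks can produce identically distributed samples, which is called aliasing. We remove both obstacles for polynomial networks whose nodes saturate through their own highest-order term. The class allows directed and many-body couplings and contains FitzHugh--Nagumo and Hindmarsh--Rose networks. We prove that, for every sampling interval, a finite linear system of two-time correlations determines all nonlinearities, links and noise intensities up to one factor, which a determinant formula then supplies. With $N$ samples the error is of order $N^{-1/2}$, with no sampling bias and no critical sampling frequency. For phase networks with arbitrary smooth couplings we find all aliases, and show that none of them changes the couplings or the noise.
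\end{abstract}

\maketitle

\section{Introduction}

Inferring a network from its output is hardest when the dynamics is nonlinear, the noise is strong and the sampling interval $\tau$ is long. Existing approaches are of two types: approximate inversion formulas and exact statistical relations.

Among the former, Chen et al.\ used high-order correlations with derivatives computed from the data \cite{chen}. Ching and Tam avoided derivatives by taking the logarithm of a lagged covariance matrix near a fixed point \cite{ching}. Shi, Hu and Wang applied the logarithm to a set of expanded nonlinear variables \cite{shi}. Their method, VELSA, has a drift error $O(\tau^2)$ even with unlimited data, and they report that it fails at large $\tau$. Mauroy and Gon\c{c}alves developed a similar lifting through the Koopman operator \cite{mauroy}, Kishimoto and Ohkubo gave a tensor version \cite{kishimoto}, and Wanner and Mezi\'c derived higher-order difference formulas \cite{wanner}. At a fixed truncation and a fixed $\tau$, these methods are in general biased.

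Among the latter, Hansen and Scheinkman obtained moment conditions from the fact that a generator commutes with its transition operator \cite{hs}. Kessler and S{\o}rensen used eigenfunctions of the generator \cite{ks}. Such relations, like the likelihood \cite{ait}, are valid at any $\tau$, but they lead to the true network only if the sampled process determines it. For linear systems this can fail \cite{phillips,sargent,yue}, and for deterministic nonlinear systems Zeng et al.\ found a critical sampling frequency \cite{zeng}. Uniqueness at an arbitrary fixed $\tau$ is known under detailed balance \cite{hs}. Gobet, Hoffmann and Rei{\ss} solved the estimation problem in one dimension \cite{ghr}, and Nickl treated reversible diffusions in several dimensions \cite{nickl}. Other results use different data, such as random sampling times \cite{duffie} or distributions observed throughout a time interval \cite{yu}. Directed and oscillating networks generally violate detailed balance, and we know of no uniqueness theorem for them at an arbitrary fixed $\tau$.

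Here we prove such a theorem and turn it into a reconstruction formula. The commutation relation we start from is that of Ref.~\cite{hs}. The new result is that, for a large class of nonlinear networks, it has no spurious solutions at any $\tau$.

\section{Theory}

Consider $m$ variables driven by Gaussian white noises,
\begin{equation}
\dot z=f(z)+\eta,\quad
\langle\eta_k(t)\eta_l(t')\rangle=2D_k\delta_{kl}\delta(t-t'),
\label{sde}
\end{equation}
with all $D_k>0$. The data are $N$ samples of the stationary process, spaced by a known interval $\tau$. The task is to find $f$ and the $D_k$.

We call the network \emph{saturating} if $z=(x,y)$ consists of node variables $x_i$ and recovery variables $y_a$, with
\begin{equation}
\begin{aligned}
f_i&=-\alpha_i x_i^d+\sum_a\beta_{ia}y_a+g_i(x),\\
f_a&=-\gamma_a y_a+q_a(x_{i(a)}).
\end{aligned}
\label{net}
\end{equation}
Here $d\ge3$ is odd, $\alpha_i,\gamma_a>0$, and $g_i,q_a$ are arbitrary polynomials of degree less than $d$. Each $y_a$ belongs to one node $i(a)$, and $\beta_{ia}\neq0$ exactly when $i=i(a)$. A node may have any number of recovery variables, including none, provided that their rates $\gamma_a$ are distinct. Indices $i,j$ refer to nodes, $a,b$ to recovery variables, and $k,l$ to both.

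Nodes $i$ and $j$ are linked if $g_i$ depends on $x_j$ or $g_j$ depends on $x_i$. The generator
\begin{equation}
\cL=\sum_k(D_k\partial_k^2+f_k\partial_k)=\sum_c\cL_c
\end{equation}
splits over the connected components $c$. We write $P=e^{\tau\cL}$ for the transition operator, $p(z,z')$ for its density and $\rho$ for the stationary density.

We look for $\cL$ in the space $\cV$ of trial operators
\begin{equation}
K=\sum_{k,l}A_{kl}\partial_k\partial_l+\sum_k w_k(z)\partial_k .
\label{trial}
\end{equation}
Here $A$ is any constant real symmetric matrix, and each $w_k$ is a real polynomial of degree at most $d$ in $x$ plus a linear function of $y$. Only $d$ and the division of $z$ into $x$ and $y$ have to be known. We fix a basis of $\cV$ and write $K=\sum_{j=1}^n\theta_jK_j$.

Our first step is to use $\cL P=P\cL$ in place of $\cL=\tau^{-1}\ln P$. For smooth compactly supported $\psi$ and $\varphi$, the operator $K=\cL$ satisfies
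\begin{equation}
\int\big[(K^\dagger\psi)\,P\varphi-\psi\,PK\varphi\big]dz=0,
\label{comm}
\end{equation}
where $K^\dagger$ is the formal adjoint. This holds for every smooth nonexplosive system (\ref{sde}), since $\partial_te^{t\cL}\varphi$ equals $\cL e^{t\cL}\varphi$ by the backward equation and $e^{t\cL}\cL\varphi$ by It\^o's formula.

Choose a smooth compactly supported window $\chi\ge0$, not identically zero. Let $\psi$ and $\varphi$ run over the products of $\chi$ with the monomials of degree at most $\nu$. With $z=z(t)$ and $z'=z(t+\tau)$, Eq.~(\ref{comm}) becomes $C\theta=0$, where
\begin{equation}
C_{\psi\varphi,j}=\left\langle
\frac{K_j^\dagger\psi(z)\,\varphi(z')-\psi(z)\,K_j\varphi(z')}{\rho(z)}
\right\rangle .
\label{C}
\end{equation}
Only known functions are differentiated, and nothing is expanded in $\tau$.

The difficulty is to exclude other solutions. When two eigenvalues of $\cL$ differ by a multiple of $2\pi i/\tau$, an operator can commute with $P$ without even commuting with $\cL$. Our main result is that this never happens in $\cV$.

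\textbf{Theorem 1.} \emph{Take any saturating network and any $\tau>0$.}

\emph{(a) An operator $K\in\cV$ satisfies Eq.~(\ref{comm}) for all $\psi,\varphi$ if and only if $K=\sum_c\kappa_c\cL_c$ with constants $\kappa_c$.}

\emph{(b) No other nonexplosive system (\ref{sde}) with generator in $\cV$ has the same transition operator $P$.}

The proof is in the Appendix. Its idea is that sampling hides the imaginary parts of the eigenvalues but not their real parts. Thus $P$ determines the space of all modes that decay more slowly than a given rate. For large rates this space fills a classical region of phase space, and every commuting operator must preserve that region.

From now on let the network be connected; otherwise its components are independent and can be treated separately. The linear least squares problem
\begin{equation}
\text{minimize }|C\theta|^2\quad\text{subject to }\tr A=1
\label{ls}
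\end{equation}
then gives, for large enough $\nu$, the operator $K_*=\cL/s$ with $s=\sum_kD_k$.

Our second step finds $s$. Since $K_*$ is now known, we can choose expanded variables for which the linearization of Ref.~\cite{shi} has no residual. As in Ref.~\cite{ks}, these are eigenfunctions. Let the vector $\Phi$ list a real basis of the span of the polynomially growing generalized eigenfunctions of $K_*$ whose eigenvalues satisfy $\re\lambda>-\Lambda$. This span is finite dimensional, and $K_*\Phi=B\Phi$ with a known matrix $B$. Put
\[
S_\tau=\langle\Phi(z')\chi(z)\Phi(z)^T\rangle,\quad
S_0=\langle\Phi(z)\chi(z)\Phi(z)^T\rangle .
\]
Then $S_\tau=e^{s\tau B}S_0$ exactly. Taking determinants gives
\begin{equation}
\cL=\frac{\ln|\det S_\tau/\det S_0|}{\tau\,\tr B}\,K_* .
\label{final}
\end{equation}
The only logarithm is that of a positive number, so no branch has to be chosen.

With finite data, brackets are replaced by sample averages $\langle\cdot\rangle_N$, and $\rho$ by
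\begin{equation}
\hat\rho(z)=\int_{|\omega|\le N^\varepsilon}
\big\langle e^{i\omega\cdot(z(t)-z)}\big\rangle_N\frac{d\omega}{(2\pi)^m},
\label{rho}
\end{equation}
where $0<\varepsilon<1/(6m+4)$. Both $\Phi$ and $B$ are computed from the estimate of $K_*$.

\textbf{Theorem 2.} \emph{Fix a connected saturating network, a window $\chi$ and any $\tau>0$. Let $\nu$ and $\Lambda$ be sufficiently large fixed numbers, with no eigenvalue of $K_*$ on the line $\re\lambda=-\Lambda$. Then $C$ has rank $n-1$, and Eqs.~(\ref{ls}) and (\ref{final}) return $\cL$ exactly. The drift and noise coefficients $\hat\theta$ computed from $N$ samples satisfy}
\begin{equation}
\hat\theta-\theta_{\rm true}=O_P(N^{-1/2}).
\label{rate}
\end{equation}

Here $O_P$ denotes order in probability. In particular, discarding coefficients smaller than $N^{-1/4}$ recovers all directed links with probability tending to one.

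\section{Examples and results}

\subsection{Lorenz system}

Any polynomial network of degree less than $d$ becomes saturating when terms $-\alpha x_i^d$ are added. Consider
\begin{equation}
\begin{aligned}
\dot x_1&=\sigma(x_2-x_1)-\alpha x_1^3+\eta_1,\\
\dot x_2&=rx_1-x_2-x_1x_3-\alpha x_2^3+\eta_2,\\
\dot x_3&=x_1x_2-bx_3-\alpha x_3^3+\eta_3,
\end{aligned}
\label{lorenz}
\end{equation}
with $\sigma,b>0$. For every $\alpha>0$, however small, both theorems hold at every $\tau$ with the full cubic basis.

The case $\alpha=0$ studied in Ref.~\cite{shi} is not saturating, and for it we prove less. With the full quadratic basis and large $\nu$, there is a $\tau_0>0$ such that $C$ has rank $n-1$ for all $\tau<\tau_0$ (see the Appendix). In this range Eq.~(\ref{ls}) gives the ratios of all drift and noise coefficients exactly.

\subsection{FHN neural networks}

The FitzHugh--Nagumo (FHN) network of Ref.~\cite{shi} has
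\begin{equation}
\begin{aligned}
f_{v_i}&=\frac1\epsilon\Big(v_i-\frac{v_i^3}{3}-u_i+I\Big)+\sum_jc_{ij}(v_j-v_i),\\
f_{u_i}&=\gamma v_i-u_i+b .
\end{aligned}
\end{equation}
This is Eq.~(\ref{net}) with $d=3$, $\alpha_i=1/(3\epsilon)$ and one recovery variable per node, of unit rate and with $\beta=-1/\epsilon$. Both theorems apply for any number of neurons and any connected coupling matrix, symmetric or not. They hold even when many spikes occur between two samples, or when $\tau$ is a multiple of the period of the noise-free oscillation. Parameters may differ between neurons, and three-body terms $v_jv_{j'}$ may be present. Linearly coupled Hindmarsh--Rose neurons, which have two recovery variables with different rates, are covered in the same way.

\subsection{Phase networks}

Nonlinearity alone does not prevent aliasing. For the oscillator $\dot w=(1+i\omega)w-|w|^2w+\eta$ with isotropic noise, rotations commute with $\cL$. Hence $\omega$ and $\omega+2\pi/\tau$ give the same $P$.

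For phase variables, $z\in(\mathbb R/2\pi\mathbb Z)^m$, we can show that symmetry is the only source of aliasing. No basis is assumed, and the noise may be correlated and state dependent.

\textbf{Theorem 3.} \emph{Let $\cL=\sum D_{kl}(z)\partial_k\partial_l+f\cdot\nabla$ and $\cL'$ be two generators on the torus with smooth coefficients and positive definite diffusion matrices. If $e^{\tau\cL}=e^{\tau\cL'}$ for one $\tau>0$, then $D'=D$, and $f'-f$ generates isometries of the metric $D^{-1}$. For constant $D$, the aliases of $f$ are exactly the fields $f+c$, where $\tau c\in2\pi\mathbb Z^m$ and $f(z+tc)=f(z)$ for all real $t$.}

With additive noise, therefore, every nonconstant Fourier coefficient of $f$ is determined at every $\tau$. In a connected Kuramoto network the only ambiguity is a common shift of all natural frequencies by a multiple of $2\pi/\tau$.

\section{Comparison and Discussion}

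Three comparisons locate these results. (i) The error of VELSA saturates at a level set by $\tau$ as $N$ grows \cite{shi}, and higher-order formulas \cite{wanner} only lower that level for small $\tau$. Equation (\ref{rate}) has no such floor, although a fixed finite number of test functions is used. (ii) The sampling theorems of Refs.~\cite{yue,zeng} restrict $\tau$ through the imaginary parts of the spectrum. Theorem 1 shows that noisy saturating networks need no restriction. (iii) The uniqueness results of Refs.~\cite{hs,ghr,nickl} rely on a self-adjoint generator, which is the unique self-adjoint logarithm of $P$ divided by $\tau$. Theorems 1 and 3 do not need self-adjointness. They also settle, for these models, the identifiability that likelihood methods have to assume.

The results have limitations. First, the constant in Eq.~(\ref{rate}) depends on the network and on $\tau$. It must deteriorate when $\tau$ greatly exceeds the correlation time, and we have not quantified it. Second, we have no explicit bound on the required $\nu$. Third, the method needs a density estimate and one eigenvalue problem in $m$ dimensions, both costly for large networks. We report no numerical tests and make no claim about accuracy at moderate $N$. Fourth, the uniqueness proof does not cover every polynomial drift; in particular, the undamped Lorenz system at large $\tau$ remains open. Finally, all variables must be measured and must receive white noise.

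\section{Conclusion}

A noisy saturating network is determined by its transition law at any single sampling interval. Its nonlinearities, links and noise intensities follow from a linear least squares problem and a determinant, with error $O_P(N^{-1/2})$ and no sampling bias. For phase networks with additive noise, slow sampling can hide only a uniform rotation along a symmetry.

\appendix*
\section{PROOFS}

\textbf{Preliminaries.} Until the proof of Theorem 3, differential operators have polynomial coefficients. Give $x_i$ weight 1, and give $y_a$ and every $\partial_k$ weight $d$. Write an operator $M$ with derivatives on the right and replace $\partial_k$ by $\xi_k$. The weight of $M$ is the largest weight of a monomial, and the leading symbol $M^0$ is the sum of the monomials of that weight. Thus $\cV$ consists of the real operators of weight at most $2d$ that annihilate constants.

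Commuting $\partial_i$ with $x_i$ lowers the weight by $d+1$, whereas commuting $\partial_a$ with $y_a$ lowers it by $2d>d+1$. So if $M_1,M_2$ have weights $k_1,k_2$, their commutator has weight at most $k_1+k_2-d-1$. Its part of that weight is
\begin{equation}
\{M_1^0,M_2^0\}=\sum_i\big(\partial_{\xi_i}M_1^0\,\partial_{x_i}M_2^0-\partial_{x_i}M_1^0\,\partial_{\xi_i}M_2^0\big),
\label{bracket}
\end{equation}
where the sum runs over node variables only.

Put $f_i^0=-\alpha_ix_i^d+(\beta y)_i$, $f_a^0=-\gamma_ay_a$, and
\begin{gather*}
U=\sum_i\frac1{D_i}\Big[\frac{\alpha_ix_i^{d+1}}{d+1}-x_i(\beta y)_i\Big]+\sum_a\frac{\gamma_ay_a^2}{2D_a},\\
V=\sum_k\frac{(f_k^0)^2}{4D_k},\qquad E(z,\zeta)=\sum_kD_k\zeta_k^2+V .
\end{gather*}
Then $U$ grows at least quadratically. If $\zeta_k$ has weight $d$, then $E$ is homogeneous of weight $2d$ and positive away from the origin.

The conjugation $\tilde M=e^{-U/2}Me^{U/2}$ replaces $\partial_k$ by $\partial_k+\partial_kU/2$ and preserves weights. The leading Fourier symbol of $\tilde M$ is obtained from $M^0$ by substituting
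\begin{equation}
\xi_k=i\zeta_k-f_k^0/(2D_k).
\label{sub}
\end{equation}
This turns the bracket (\ref{bracket}) into $-i$ times the same bracket in $(x,\zeta)$. In particular,
\[
G:=-\tilde\cL=H+W,\qquad H=-\sum_kD_k\partial_k^2+V,
\]
where $W$ has weight less than $2d$. We use two known results on $L^2(\mathbb R^m)$.

(i) \emph{Quasi-elliptic theory} \cite{bbr,nr}. The operator $H$ is self-adjoint and strictly positive, with compact resolvent. The norms $\|H^jv\|$ define the Schwartz space $\cS$. If $M$ has weight $k$, then $\|Mv\|\le c\|H^{k/2d}v\|$. Hence, for $k<2dj$ and any $\delta>0$,
\begin{equation}
\|Mv\|\le\delta\|H^jv\|+c_\delta\|v\|.
\label{small}
\end{equation}
The number of eigenvalues of $H$ below $R^{2d}$ is asymptotic to $(2\pi)^{-m}\mathrm{vol}\{E\le R^{2d}\}$, a constant times a power of $R$. If the leading Fourier symbol of $M$ vanishes only at the origin, then $v\in L^2$ and $Mv\in\cS$ imply $v\in\cS$.

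(ii) \emph{Keldysh's theorem} (Ref.~\cite{gk}, Chap.~V). Let $H>0$ be self-adjoint with an eigenvalue counting function asymptotic to a power law, and let $WH^{-1}$ be compact. Then $H+W$ has discrete spectrum, and the arguments of its eigenvalues tend to zero. Their counting function, with algebraic multiplicities, is asymptotic to that of $H$.

These results apply to $G$ and $G^*$. By Eq.~(\ref{small}), $e^{-tG}$ and $e^{-tG^*}$ are compact analytic semigroups \cite{kato} that act continuously on $\cS$.

For $0<\vartheta<1$, direct differentiation gives
\[
\cL e^{\vartheta U}=-[4\vartheta(1-\vartheta)+o(1)]\,Ve^{\vartheta U}\quad(|z|\to\infty).
\]
The process is therefore nonexplosive and exponentially mixing, with a unique positive stationary density \cite{dmt}. For $\varphi\in e^{U/2}\cS$, the function $e^{U/2}e^{-tG}e^{-U/2}\varphi$ solves the backward equation and is $O(e^{U/2})$. Apply It\^o's formula up to the exit from a large ball. The boundary term vanishes in the limit because the stopped mean of $e^{3U/4}$ is bounded. Thus $\tilde P=e^{-\tau G}$. Since $Ge^{-U/2}=0$, the operator $G^*$ has a null vector in $\cS$, which gives $\rho\in e^{-U/2}\cS$.

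Let $\cZ$ be the algebra of differential operators that commute with $P$ on $e^{U/2}\cS$. By density, $K\in\cZ$ is equivalent to Eq.~(\ref{comm}) for all $\psi,\varphi$. Every $\cL_c$ lies in $\cZ$, because the components evolve independently.

\textbf{Slow modes in phase space.} Let $\cE_R\subset\cS$ be the sum of the generalized eigenspaces of $G$ with $\re\lambda\le R^{2d}$. Let $Q$ be the orthogonal projector onto $\cE_R$, and $n_R$ its rank. Write $\langle\cdot\rangle_\Omega$ for the uniform average over $\Omega=\{E\le1\}$.

\emph{Lemma 1. Let $M$ have weight at most $k$, and let $b(z,\zeta)$ be the part of weight $k$ of its Fourier symbol. Then}
\begin{equation}
\lim_{R\to\infty}\frac{\tr(QMQ)}{n_RR^k}=\langle b\rangle_\Omega .
\label{fill}
\end{equation}
\emph{The same holds for the projector $Q'$ defined from $G^*$.}

\emph{Proof.} Fix an integer $j\ge1$ and let $T$ be the restriction of $G^j$ to $\cE_R$. In the Hilbert--Schmidt norm, every matrix satisfies
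\[
\|T\|_2^2=\re\tr T^2+\tfrac12\|T-T^*\|_2^2 .
\]
Both $G^j-H^j$ and $G^j-G^{*j}$ have weight less than $2dj$. With $X=\|H^jQ\|_2$, Eq.~(\ref{small}) gives
\begin{gather*}
\|T\|_2\ge(1-\delta)X-c_\delta\sqrt{n_R},\\
\|T-T^*\|_2\le\delta X+c_\delta\sqrt{n_R}.
\end{gather*}
By (i) and (ii), $|\tr T^2|\le\sum|\lambda|^{2j}\sim n_RR^{4dj}\langle E^{2j}\rangle_\Omega$. Since $\delta$ is arbitrary,
\begin{equation}
\limsup_{R\to\infty}\frac{\tr(QH^{2j}Q)}{n_RR^{4dj}}\le\langle E^{2j}\rangle_\Omega .
\label{mom}
\end{equation}
By (i) and H\"older's inequality, $\tr(QMQ)=O(n_RR^k)$ for every $M$ of weight $k$. Terms of lower weight are thus negligible in Eq.~(\ref{fill}).

The rest is the coherent-state argument of Thomas--Fermi theory \cite{lieb}. Divide each $z_k$ and $\zeta_k$ by $R$ raised to its weight. The rescaled pairs have Planck constants $\hbar_i=R^{-d-1}$ and $\hbar_a=R^{-2d}$. With the corresponding normalized Gaussian coherent states $e_{z,\zeta}$, the function
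\[
\pi_R(z,\zeta)=\frac{\|Qe_{z,\zeta}\|^2}{n_R\prod_k2\pi\hbar_k}
\]
is a probability density. By (i) and (ii), it is at most $(1+o(1))/\mathrm{vol}\,\Omega$.

The coherent-state quantization of a polynomial $b$ differs from its ordinary quantization by finitely many rescaled monomials, each carrying a factor $\hbar_k$. Hence $\int b\,\pi_R$ differs from the quotient in Eq.~(\ref{fill}) by $o(1)$, and all moments of $\pi_R$ are bounded.

Any weak limit of $\pi_R$ is therefore a probability density bounded by $1/\mathrm{vol}\,\Omega$. By Eq.~(\ref{mom}), its mean of $E^2$ is at most $\langle E^2\rangle_\Omega$. Among densities with this bound, the uniform density on $\Omega$ is the unique minimizer of the mean of $E^2$. So $\pi_R$ converges to it, together with all moments. The same proof applies to $G^*=H+W^*$. $\square$

\emph{Lemma 2. If $M\in\cZ$ and $b$ is the leading Fourier symbol of $\tilde M$, then $\{E,b\}=0$.}

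\emph{Proof.} The space $\cE_R$ is also the spectral subspace of $e^{-\tau G}$ for eigenvalues of modulus at least $e^{-\tau R^{2d}}$. So it is invariant under $\tilde M$ for every $M\in\cZ$. Consequently
\[
\tr\big(Q[\tilde M,\tilde M^*]Q\big)=\|(1-Q)\tilde M^*Q\|_2^2\ge0 .
\]
Likewise $\tilde M^*$ preserves the range of $Q'$, which gives $\tr(Q'[\tilde M,\tilde M^*]Q')\le0$.

Take $M_1,M_2\in\cZ$ of weights at most $k_1,k_2$, and let $b_1,b_2$ be the parts of those weights of the symbols of $\tilde M_1,\tilde M_2$. Apply both inequalities to $R^{-k_1}M_1+cR^{-k_2}M_2$ and multiply by $R^{d+1}/n_R$. By Lemma 1 the two traces have the same limit, which must be zero. Thus
\[
\int_\Omega\{b_1+cb_2,\overline{b_1+cb_2}\}=0
\]
for all complex $c$, and so $\int_\Omega\{b_1,\bar b_2\}=0$.

Now choose $M_1=M$ and $M_2=[\cL,M]\in\cZ$, for which $b_2=i\{E,b\}$. The vector field $\{b,\cdot\}$ is divergence free, and $\nabla E\ne0$ on $\partial\Omega$ by homogeneity. Gauss's theorem gives
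\[
0=\int_\Omega\big\{b,\overline{\{E,b\}}\big\}
=-\int_{\partial\Omega}\frac{|\{E,b\}|^2}{|\nabla E|}\,dS .
\]
So $\{E,b\}$ vanishes on $\partial\Omega$, and everywhere by homogeneity. $\square$

\emph{Lemma 3. If $M\in\cZ$ has order at most two, then $M^0$ is a polynomial in the $y_a$, the $\xi_a$ and $h_i=D_i\xi_i^2+f_i^0\xi_i$. In particular, its weight is a multiple of $d$.}

\emph{Proof.} Fix all $y_a$ and $\zeta_a$. The flow of $\{E,\cdot\}$ consists of independent oscillators with energies $E_i=D_i\zeta_i^2+(f_i^0)^2/4D_i$. For large $E_i$, each level set is one closed orbit. Its period is analytic in $E_i$ and tends to zero as $E_i\to\infty$, so it is not constant. Hence, for almost all large energies, the frequencies are rationally independent and orbits are dense in their tori. By Lemma 2, $b$ is constant on these tori. The polynomials $\{E_i,b\}$ vanish there, and therefore vanish identically. Undoing Eq.~(\ref{sub}), we get $\{h_i,M^0\}=0$ for every $i$.

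Write $M^0=c_2h_i+c_1\xi_i+c_0$ with coefficients free of $\xi_i$. The $\xi_i^3$ term of $\{h_i,M^0\}$ gives $\partial_ic_2=0$. What remains is
\[
(2D_i\xi_i+f_i^0)(\xi_i\partial_ic_1+\partial_ic_0)-c_1\xi_i\partial_if_i^0=0 .
\]
The terms in $\xi_i^2$, $\xi_i^0$ and $\xi_i$ give in turn $\partial_ic_1=0$, $\partial_ic_0=0$ and $c_1=0$. So $x_i$ and $\xi_i$ enter only through $h_i$. Repeat the argument for $c_2$ and $c_0$ with the other nodes. $\square$

\textbf{Proof of Theorem 1.} By Lemma 3, every $K\in\cZ\cap\cV$ has the form
\begin{equation}
\begin{gathered}
A_{ij}=\kappa_iD_i\delta_{ij},\qquad A_{ia}=0,\\
w_i=\kappa_if_i+r_i(x),\quad w_a=(Fy)_a+u_a(x),
\end{gathered}
\label{form}
\end{equation}
where $\kappa_i$ and $F$ are constant and $r_i,u_a$ have degree less than $d$. The commutator $K'=[\cL,K]\in\cZ$ has order at most two, with coefficients
\begin{equation}
\begin{aligned}
A'&=(\nabla w)D+D(\nabla w)^T-(\nabla f)A-A(\nabla f)^T,\\
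w_k'&=\cL w_k-Kf_k .
\end{aligned}
\label{prime}
\end{equation}
Here $\nabla w$ and $\nabla f$ are Jacobian matrices and $D=\mathrm{diag}(D_k)$. The weight of $K'$ is less than $3d$, hence at most $2d$ by Lemma 3. So $K'$ also has the form (\ref{form}), and we mark its data by primes.

\emph{Step 1: node variables.} The entry $A'_{ii}$ gives $\partial_ir_i=\kappa_i'/2$. Define
\[
t_{ij}=\partial_jr_i+(\kappa_i-\kappa_j)\partial_jg_i,
\]
so that $t_{ii}=\kappa_i'/2$. At $y=0$, Eq.~(\ref{prime}) reads
\begin{align*}
w_i'={}&\sum_j(D_j\partial_j+f_j)t_{ij}+d\alpha_ix_i^{d-1}r_i\\
&-\sum_jr_j\partial_jg_i+\sum_a\beta_{ia}(\kappa_iq_a-u_a).
\end{align*}
Let $e\le d-1$ be the largest of all the numbers $\deg r_i$ and $1+\deg t_{ij}$, with $\deg0=-\infty$. Suppose that $e\ge1$. Let $\hat r_i$ and $\hat t_{ij}$ be the homogeneous parts of degrees $e$ and $e-1$. Comparing the terms of degree $d+e-1$ with Eq.~(\ref{form}) for $K'$, we find
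\[
-\sum_j\alpha_jx_j^d\hat t_{ij}+d\alpha_ix_i^{d-1}\hat r_i=-\delta_{e1}\kappa_i'\alpha_ix_i^d .
\]
For $j\ne i$, only the $j$th summand contains monomials divisible by $x_j^d$, so $\hat t_{ij}=0$. If $e\ge2$, then $\hat t_{ii}=0$ because $t_{ii}$ is constant, and $\hat r_i=0$ follows. If $e=1$, the equation gives $\hat r_i=-\kappa_i'x_i/(2d)$. Together with $\partial_ir_i=\kappa_i'/2$, this forces $\kappa_i'=0$. In both cases all $\hat r_i$ and $\hat t_{ij}$ vanish, contradicting the definition of $e$.

Hence the $r_i$ are constants and all $t_{ij}=0$. It follows that $\kappa_i'=0$, and that $\kappa_i=\kappa_j$ on linked nodes. After subtracting $\sum_c\kappa_c\cL_c$, we may assume that $K$ lies in the subspace $\cZ_0$ of $\cZ\cap\cV$ on which all $\kappa_i$ vanish. The map $K\mapsto K'$ preserves $\cZ_0$.

\emph{Step 2: $\cZ_0=\{0\}$.} Let $K\in\cZ_0$, and let $A$ now denote its only remaining block $(A_{ab})$. From $A'_{ia}=0$ we get $D_i\partial_iu_a=(\beta A)_{ia}$, so $u_a$ is affine. The coefficient of $x_i^d$ in $w_a'$ is $-\alpha_i\partial_iu_a$, and it must vanish by Eq.~(\ref{form}). So $u$ is constant and $\beta A=0$. Next,
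\[
w_i'=d\alpha_ix_i^{d-1}r_i-\sum_jr_j\partial_jg_i-(\beta Fy+\beta u)_i
\]
must equal the constant $r_i'$. This gives $r_i=0$ and $\beta F=0$. The same conclusion for $K'$ gives $r_i'=0$, so $\beta u=0$.

Put $\Gamma=\mathrm{diag}(\gamma_a)$. Equation (\ref{prime}) gives $F'=\Gamma F-F\Gamma$. If $\beta\Gamma^jF=0$ throughout $\cZ_0$, applying this to $K'$ yields $\beta\Gamma^{j+1}F=0$. So $\beta\Gamma^jF=0$ for all $j\ge0$. The rates within each node are distinct, so Vandermonde's determinant gives $F=0$. Now $A'=\Gamma A+A\Gamma$ and $u'=\Gamma u$, and the same induction gives $A=0$ and $u=0$. This proves (a).

For (b), a second generator with the same $P$ satisfies Eq.~(\ref{comm}). It therefore equals $\sum_c\kappa_c\cL_c$ with $\kappa_c>0$, and $e^{\kappa_c\tau\cL_c}=e^{\tau\cL_c}$ for each $c$. By (ii), $\cL_c$ has an eigenvalue with nonzero real part, so $\kappa_c=1$. $\square$

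\textbf{Proof of Theorem 2.} \emph{Exactness.} We have
\[
(C\theta)_{\psi\varphi}=\iint\psi(z)\varphi(z')\,(K_z-K^\dagger_{z'})p(z,z')\,dz\,dz' .
\]
If this vanishes for all $\nu$, then $(K_z-K^\dagger_{z'})p$ vanishes where $\chi(z)\chi(z')>0$, by polynomial approximation. This function is analytic in each of $z$ and $z'$, since solutions of parabolic equations with analytic coefficients are analytic in space \cite{eidelman}. So it vanishes everywhere, and $K$ is a multiple of $\cL$ by Theorem 1. The null spaces of $C$ decrease with $\nu$ in a finite-dimensional space, so they reach this line at a finite $\nu$.

We next identify the eigenfunctions, for all $K\in\cV$ near $K_*$. By (i), generalized eigenfunctions of polynomial growth lie in $e^{U/2}\cS$. Conversely, let $\varphi\in e^{U/2}\cS$ satisfy $(K-\lambda)\varphi=\varphi_1$, with $\varphi_1$ of polynomial growth. Put $Y=1+U-\min U$. Outside a ball we have $V\ge cY$, $Ke^{U/2}\le-cVe^{U/2}$ and $KY^j\le-cjY^j$, where $c>0$ does not depend on $j$. For large $j$ and $c'$, and all $\delta>0$, the barrier $\Psi=c'Y^j+\delta e^{U/2}$ therefore exceeds $|\varphi|$ on a ball and satisfies
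\[
K\Psi<(\re\lambda)\Psi-|\varphi_1|
\]
outside it. On the other hand, $K|\varphi|\ge(\re\lambda)|\varphi|-|\varphi_1|$ wherever $\varphi\ne0$. So $|\varphi|/\Psi$, which vanishes at infinity, cannot have a maximum above one. Letting $\delta\to0$ and proceeding along Jordan chains proves polynomial growth.

By (ii), $\Phi$ thus has finitely many components, and $\tr B<0$ for large $\Lambda$. The components are analytic and linearly independent, so $S_0$ is positive definite. Finally $P\Phi=e^{s\tau B}\Phi$, which proves Eq.~(\ref{final}).

\emph{Error of $C$.} By exponential mixing, the sample average of a function of $(z,z')$ of polynomial growth has variance $O(1/N)$. The bound is uniform over functions of modulus at most one. Let $\mu_N$ be the empirical law of consecutive pairs and $\mu$ their true law. Apply the bound to Fourier modes and use $\rho\in\cS$. In $L^2$ Sobolev norms this gives
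\begin{align*}
\|\mu_N-\mu\|_{-m-1}&=O_P(N^{-1/2}),\\
\|\hat\rho-\rho\|_{m+1}^2&=O_P(N^{-1+\varepsilon(3m+2)})=o_P(N^{-1/2}).
\end{align*}
An entry of $C$ is $\int(\Theta/\rho)\,d\mu$, with $\Theta(z,z')$ smooth and compactly supported. Its error is
\[
\int\frac{\Theta}{\hat\rho}\,d(\mu_N-\mu)+\int\Theta\Big(\frac1{\hat\rho}-\frac1\rho\Big)d\mu .
\]
Since $\rho$ is bounded below on the window, $\|\Theta/\hat\rho\|_{m+1}=O_P(1)$. So the first term is $O_P(N^{-1/2})$. The second equals
\[
-\int\Theta_1(\hat\rho-\rho)\,dz+O_P(\|\hat\rho-\rho\|_\infty^2),
\]
where $\Theta_1=\rho^{-1}\int\Theta p\,dz'$ is smooth and compactly supported. Its Fourier transform decays rapidly, so the linear term is $O_P(N^{-1/2})$ by Parseval's identity. The remainder is smaller, by Sobolev embedding.

The matrix $C$ is injective on the subspace $\tr A=0$. Hence the solution of Eq.~(\ref{ls}) is locally a smooth function of $C$, and $\hat K_*-K_*=O_P(N^{-1/2})$.

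\emph{Error of the scale.} By (i), $\tilde K-\tilde K_*$ maps the domain of $H^{j+1}$ to that of $H^j$ with norm $O(|K-K_*|)$. By Eq.~(\ref{small}), $H(\tilde K_*-\lambda)^{-1}$ is uniformly bounded on $\re\lambda\ge-\Lambda$ away from the finitely many eigenvalues there. The Neumann series then shows that the spectral projector of this half-plane has locally constant rank and is Lipschitz in $K$ on the domain of each $H^j$ \cite{kato}. For large $j$ that domain embeds in the bounded functions. Projecting $\Phi$ therefore gives a basis $\Phi_K$ with
\[
|\Phi_K-\Phi|\le c|K-K_*|e^{U/2},\quad |B_K-B|\le c|K-K_*| .
\]
Since $\int e^{U/2}\rho<\infty$ and $\chi$ has compact support, replacing $\Phi$ by $\Phi_{\hat K_*}$ changes the sample values of $S_0$ and $S_\tau$ by $O_P(N^{-1/2})$. With $\Phi$ itself, their errors are $O_P(N^{-1/2})$ by the variance bound. Equation (\ref{final}) is independent of the basis and smooth in these quantities, which proves Eq.~(\ref{rate}). $\square$

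\textbf{The undamped Lorenz system.} Let $\alpha=0$ in Eq.~(\ref{lorenz}). Let $K$ have the form (\ref{trial}) with $w=w^{(0)}+w^{(1)}+w^{(2)}$, split by degree, and suppose that $A'=0$ and $w'=0$ in Eq.~(\ref{prime}).

The quadratic part of $f$ is the field $x_1J$, where $J=x_2\partial_3-x_3\partial_2$. A field $v$ commutes with it when $x_1[J,v]=v_1J$. The first component gives $Jv_1=0$, and averaging over rotations then gives $v_1=0$ and $[J,v]=0$. Such a field is zero if it is constant. If it is homogeneous of degree $e=1$ or $2$, it equals
\[
x_1^{e-1}\big[c_1(x_2\partial_2+x_3\partial_3)+c_2J\big].
\]
The cubic terms of $w'$ show that $w^{(2)}$ has this form. Subtract $c_2\cL$ from $K$. The linear terms of $A'_{22}$ and $A'_{33}$ give $A_{12}=A_{13}=0$ and $-D_2c_1=A_{23}=D_3c_1$. So $w^{(2)}=0$ and $A$ is diagonal. The quadratic terms of $w'$ now put $w^{(1)}$ in the same form, and $w_1'=-\sigma(w_2-w_1)=0$ forces $w^{(1)}=0$. The linear terms of $w'$ give $w^{(0)}=0$, and $A'_{kk}=-2A_{kk}\partial_kf_k$ gives $A=0$.

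Thus only multiples of $\cL$ commute with $\cL$. As $\tau\to0$, $(C\theta)_{\psi\varphi}/\tau$ tends to $\int\psi[K,\cL]\varphi\,dz$. The limiting matrix has rank $n-1$ for large $\nu$. Hence $C$, which always annihilates $\theta_{\rm true}$, has rank $n-1$ for small $\tau$. $\square$

\textbf{Proof of Theorem 3.} Let $\mu\ne0$ be an eigenvalue of $P=e^{\tau\cL}=e^{\tau\cL'}$, with a generalized eigenspace of dimension $n_\mu$. Both generators preserve this space, and all their eigenvalues on it have real part $\tau^{-1}\ln|\mu|$. By linearity of the trace, this is also the mean real part of the eigenvalues of $\cL''=(\cL+\cL')/2$ on it. For $t>0$ it follows that
\[
\tr e^{2t\cL}\le\sum_\mu n_\mu|\mu|^{2t/\tau}\le\|e^{t\cL''}\|_2^2 .
\]
The first inequality uses Lidskii's theorem, that the trace is the sum of the eigenvalues. The second uses Jensen's inequality on each eigenspace and then Weyl's inequality, that the squared moduli of the eigenvalues sum to at most the squared Hilbert--Schmidt norm \cite{gk}.

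Put $I(D)=\int(\det D)^{-1/2}dz$. The short-time Gaussian asymptotics of the transition density \cite{eidelman} give
\begin{align*}
\tr e^{2t\cL}&\sim(8\pi t)^{-m/2}I(D),\\
\|e^{t\cL''}\|_2^2&\sim(8\pi t)^{-m/2}I\big(\tfrac12(D+D')\big).
\end{align*}
So $I$ at the midpoint is at least $I(D)$, and by symmetry at least $I(D')$. Since $(\det D)^{-1/2}$ is strictly convex on positive definite matrices, $D=D'$.

Now $\cL'-\cL$ is the vector field $c=f'-f$. It commutes with $P$, and so does its flow. Conjugating $\cL$ by the flow gives another generator with the same $P$, and hence with the same $D$. So the flow consists of isometries.

For constant $D$, a periodic field that generates isometries is constant. The translated drifts $f(z+tc)$ have the same $P$, so $f(z+tc)-f(z)$ is also constant. Its mean is zero, so it vanishes. Then $c\cdot\nabla$ commutes with $\cL$, and $e^{\tau\cL'}=Pe^{\tau c\cdot\nabla}$. An analytic semigroup is injective, so this equals $P$ exactly when $\tau c\in2\pi\mathbb Z^m$. The same formula proves the converse. $\square$

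\end{document}
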